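\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\newcommand{\bag}{\mathrm{bag}}
\newcommand{\EM}{\mathrm{EM}}

\begin{document}
\title{THE SIGN OF THE CASIMIR ENERGY\\ OF A SPHERICAL SHELL IN ALL DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zeta-regularised Casimir energy of massless fields in the presence of a spherical shell is reduced, for every space dimension $D\ge3$, to convergent integrals which contain neither subtractions nor angular momentum sums. Its sign, known so far only in low dimensions, is thereby determined in general. For odd $D$ the Dirichlet and the spinor bag energies have the sign $(-1)^{(D+1)/2}$, the Neumann energy is negative, and a perfectly conducting shell is repulsive only if $D=3$. For even $D$ the residue of the pole never vanishes, and its sign is found in each case. The behaviour as $D\to\infty$ is also derived.
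\end{abstract}

\section{Introduction}

The sign of the vacuum stress on a sphere has been a puzzle ever since Boyer \cite{boyer} showed that a conducting shell tends to expand. The same tendency was later found for a spinor field with bag boundary conditions \cite{milton83}. Bender and Milton \cite{bm} and Milton \cite{milton97} let the space dimension $D$ vary, and saw the force change sign and develop poles at even $D$. Cognola, Elizalde and Kirsten \cite{cek} gave a common treatment of scalar, spinor and electromagnetic fields, with tables reaching up to $D=9$. Teo \cite{teo10} corrected the counting of the electromagnetic modes for $D>3$ and found attraction for $D=5,7,9$. The heat kernel coefficients which govern the poles are tabulated up to $D=8$ in \cite{teo13}.

These calculations subtract a number of terms of the uniform asymptotic expansion of the Bessel functions, sum them by means of zeta functions \cite{bek,bkd}, and evaluate the rest numerically. The number of terms grows with $D$ and they largely cancel, so that the sign appears only at the very end, one dimension at a time. An alternating pattern for the Dirichlet field was noticed in \cite{cek} (see also \cite{kirsten}), where the problem of finding a rule for the sign was left open. Likewise, the decay of the Dirichlet force as $D\to\infty$ was read off a plot in \cite{bm}, without proof. Schaden \cite{schaden} has related signs of Casimir energies to periodic orbits, within a semiclassical approximation. We know of no previous determination of the sign valid for all $D$.

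Here we continue the energy of a single partial wave to imaginary angular momentum. Its real part there turns out to have a fixed sign and to decay exponentially, and a dispersion relation then allows the angular momentum sum to be done exactly. Let $\cE_D$ denote the energy of the unit shell if $D$ is odd, and $\pi$ times the residue of its pole if $D$ is even. We prove that, for every $D\ge3$,
\begin{equation}\label{main}
\begin{gathered}
\operatorname{sign}\cE_D^{\Dir}=\operatorname{sign}\cE_D^{\bag}=\sigma_D\equiv(-1)^{\lfloor (D+1)/2\rfloor},\qquad \cE_D^{\Neu}<0,\\
\cE_3^{\EM}>0,\qquad \cE_D^{\EM}<0\quad\text{for }D\ge4 .
\end{gathered}
\end{equation}
Only the single value $\cE_4^{\EM}$ is taken from the literature. We also show that $|\cE_D^{\Dir}|$ decays as $2^{-D}D^{-3/2}$, whereas the Neumann and electromagnetic energies are unbounded and behave as $-\frac12\sqrt{D/(\pi\ln D)}$ for large odd $D$.

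The use of complex angular momentum goes back to Watson and Regge. The Bessel identity behind the positivity is an elementary instance of the functional relations between spectral determinants studied in \cite{dt}. The joint treatment of finite parts and residues parallels that of sphere free energies and anomalies by Giombi and Klebanov \cite{gk}, where the same product of gamma functions occurs.

The plan of the paper is the following. Sect.~2 fixes the definitions, which are those of \cite{cek}. In Sect.~3 we derive the dispersion relation and the positivity of its weight. The scalar, spinor and electromagnetic fields are dealt with in Sects.~4, 5 and 6, and Sect.~7 discusses the resulting rule and its limits.

\section{The Casimir energy}

We set $\hbar=c=1$, take a shell of unit radius, and write
\[
a=\frac{D-2}2,\qquad b=\frac{D-1}2 .
\]
The regularised energy is $E(\epsilon)=\pm\frac12[\zeta^{int}+\zeta^{ext}](\epsilon-\frac12)$, the lower sign applying to spinors. For odd $D$ it is regular at $\epsilon=0$ and $\cE_D=E(0)$, a positive value meaning repulsion. For even $D$ we put $\cE_D=\pi\operatorname{Res}_{\epsilon=0}E(\epsilon)$.

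At imaginary frequency $iy$, the products of the interior and exterior mode functions of \cite{cek} are
\begin{align}
F_{\Dir}(\nu,y)&=2yI_\nu K_\nu,\\
F_\alpha(\nu,y)&=-\frac2y\,(\alpha I_\nu+yI_\nu')(\alpha K_\nu+yK_\nu'),\\
F_{\bag}(\nu,y)&=y^2\big(I_{\nu+1/2}^2+I_{\nu-1/2}^2\big)\big(K_{\nu+1/2}^2+K_{\nu-1/2}^2\big),
\end{align}
for Dirichlet, Robin ($\alpha$ real) and bag conditions. The Bessel functions have argument $y$. The prefactors make $F\to1$ as $y\to\infty$ and do not affect the continued zeta function. Neumann conditions correspond to $\alpha=-a$. For scalars $\nu=a+l$, $l=0,1,\dots$, with degeneracy
\begin{equation}\label{da}
d_a(\nu)=\frac{2\nu\,\Gamma(\nu+a)}{\Gamma(2a+1)\Gamma(\nu-a+1)}
=\frac{2\nu\,\Gamma(a+\nu)\Gamma(a-\nu)}{\pi\,\Gamma(2a+1)}\sin\pi(a-\nu).
\end{equation}
For spinors $\nu=b+l$, which exceeds the index used in \cite{cek} by $1/2$, and
\begin{equation}\label{db}
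d_{\bag}(\nu)=\frac{d_s\,\Gamma(\nu+b)}{\Gamma(2b)\Gamma(\nu-b+1)}
=\frac{d_s\,\Gamma(b+\nu)\Gamma(b-\nu)}{\pi\,\Gamma(2b)}\sin\pi(b-\nu),
\end{equation}
with $d_s=2^{\lfloor(D+1)/2\rfloor}$. Both degeneracies are polynomials in $\nu$ with the parity of $D$.

It will be useful to express $F$ through the ratios
\[
m_I=\frac{yI_\nu'}{I_\nu},\quad m_K=-\frac{yK'_\nu}{K_\nu},\quad
\mu_I=\frac{I_{\nu+1/2}}{I_{\nu-1/2}},\quad \mu_K=\frac{K_{\nu-1/2}}{K_{\nu+1/2}} .
\]
The Wronskian relations give
\begin{equation}\label{ratios}
F_{\Dir}=\frac{2y}{m_I+m_K},\quad
F_\alpha=\frac{2(m_I+\alpha)(m_K-\alpha)}{y\,(m_I+m_K)},\quad
F_{\bag}=\frac{(1+\mu_I^2)(1+\mu_K^2)}{(1+\mu_I\mu_K)^2},
\end{equation}
and Bessel's equation becomes
\begin{equation}\label{ric}
y\,m_I'=y^2+\nu^2-m_I^2,\qquad y\,m_K'=m_K^2-y^2-\nu^2 .
\end{equation}

For $-1<\Re s<0$, one partial wave contributes to $\zeta^{int}+\zeta^{ext}$ the amount
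\[
z_\nu(s)=\frac{\sin\pi s}\pi\int_0^\infty y^{-2s}\,\partial_y\ln F\,dy,
\]
so that its energy is, up to the spinor sign,
\begin{equation}\label{fdef}
f(\nu)=\tfrac12z_\nu(-\tfrac12)=\frac1{2\pi}\int_0^\infty\ln F(\nu,y)\,dy .
\end{equation}
The sum over $\nu$ is continued as in \cite{cek}, using the uniform asymptotic expansions. They yield $z_\nu(s)\sim\sum_{j\ge0}c_j(s)\nu^{-2s-2j}$, with $c_j$ regular at $s=-1/2$. For scalars the odd orders in $1/\nu$ cancel between the interior and the exterior \cite{cek}. The same happens for spinors. Indeed, with $y=\nu z$ the functions $\mu_I$ and $\mu_K$ obey $\pm\nu^{-1}d\mu/dz=1-\mu^2-2\mu/z$ and have the same leading term. Their expansions are thus interchanged by $\nu\to-\nu$, while $F_{\bag}$ is symmetric in them.

The expansion of $f$ therefore contains only odd powers of $\nu$. A pole can arise only from the term $1/\nu$ of $d(\nu)f(\nu)$, through $\sum\nu^{-1-2\epsilon}\sim1/(2\epsilon)$, and this term is absent for odd $D$. Hence
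\begin{equation}\label{L}
\cE_D=\pm\cL[f],\qquad
\cL[f]=\begin{cases}\sum'_\nu d(\nu)f(\nu),&D\text{ odd},\\[2pt]
\frac\pi2\times\text{coefficient of }\nu^{-1}\text{ in }d(\nu)f(\nu),&D\text{ even}.\end{cases}
\end{equation}
The prime means that the non-summable powers of $\nu$ are subtracted and added back as Hurwitz zeta values.

\section{The method}

For scalars we factorise $F=pk$, where
\begin{align*}
p&=\sqrt{2\pi y}\,I_\nu,& k&=\sqrt{2y/\pi}\,K_\nu&&\text{(Dirichlet)},\\
p&=\sqrt{2\pi/y}\,(\alpha I_\nu+yI'_\nu),& k&=-\sqrt{2/(\pi y)}\,(\alpha K_\nu+yK_\nu')&&\text{(Robin)}.
\end{align*}
For spinors $F=p_+p_-k_+k_-$, where, for $\eta=\pm1$,
\begin{align*}
p_\eta&=\sqrt{\pi y}\,\big(e^{i\eta\pi/4}I_{\nu+1/2}+e^{-i\eta\pi/4}I_{\nu-1/2}\big),\\
k_\eta&=\sqrt{y/\pi}\,\big(e^{i\eta\pi/4}K_{\nu+1/2}+e^{-i\eta\pi/4}K_{\nu-1/2}\big).
\end{align*}
The continuation formula $K_\nu(ye^{\pm i\pi})=e^{\mp i\pi\nu}K_\nu(y)\mp i\pi I_\nu(y)$ \cite{as} then reads
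\begin{equation}\label{mono}
k(ye^{\pm i\pi})=p\pm i\tau e^{\mp i\pi\nu}k,\qquad
k_\eta(ye^{\pm i\pi})=p_\eta+i\eta\, e^{\mp i\pi\nu}k_{-\eta},
\end{equation}
with $\tau=1$ for Dirichlet and $\tau=-1$ for Robin conditions.

We also need the large-argument expansion of $K_\nu$ with its error bound, which is valid for complex order \cite[Chap.~7, \S13]{olver}. There is a constant $M$, depending at most on $\alpha$, such that each of the functions $k$, $k_\eta$ satisfies
\begin{equation}\label{hankel}
e^yk(y)=1+\frac{\beta(\nu)}y+O\Big(\frac{1+|\nu|^4}{|y|^2}\Big),\qquad 0\le\arg y\le\pi,\quad|y|\ge M(1+|\nu|^2),
\end{equation}
where $\beta$ is a quadratic polynomial. When $p$ is eliminated by (\ref{mono}), the terms $1/y$ cancel in $F$, so that
\begin{equation}\label{largey}
\ln F(\nu,y)=O\big((1+|\nu|^4)/y^2\big),\qquad y\ge M(1+|\nu|^2).
\end{equation}

\subsection{A dispersion relation in the angular momentum}

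Fix $y>0$. For $\Re\nu>0$, Green's identity gives
\[
\Im\big(\overline{I_\nu}\,yI'_\nu\big)=\Im(\nu^2)\int_0^y|I_\nu(r)|^2\frac{dr}r,\qquad
-\Im\big(\overline{K_\nu}\,yK'_\nu\big)=\Im(\nu^2)\int_y^\infty|K_\nu(r)|^2\frac{dr}r .
\]
Thus $\Im m_I$ and $\Im m_K$ have the sign of $\Im\nu$, and for $\nu>0$ both $\partial_\nu m_I$ and $\partial_\nu m_K$ are positive. For real order we shall use the classical inequalities \cite{baricz}
\begin{equation}\label{turan}
\nu<m_I<\sqrt{\nu^2+y^2}<m_K\qquad(\nu\ge0,\ y>0).
\end{equation}
By (\ref{ric}), $m_I$ and $m_K$ then increase with $y$, from $\nu$ to infinity.

It follows from (\ref{ratios}) that $F_{\Dir}$ has no zero in $\Re\nu>0$. The function $F_\alpha$ has at most one, a simple zero $t_y\in(0,|\alpha|)$; we put $t_y=0$ when there is none. For $0<t<|\alpha|$ one has $t_y>t$ exactly when $y<y_*(t)$, where $y_*$ is defined by
\begin{equation}\label{ystar}
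m_I(t,y_*)=-\alpha\quad(\alpha<0),\qquad m_K(t,y_*)=\alpha\quad(\alpha>0).
\end{equation}

For spinors, both $(U,V)=\sqrt y\,(I_{\nu+1/2},I_{\nu-1/2})$ and $(U,V)=\sqrt y\,(K_{\nu+1/2},-K_{\nu-1/2})$ solve $U'=V-\nu U/y$, $V'=U+\nu V/y$. Consequently, for complex $y$ as well,
\begin{equation}\label{current}
\frac{\partial}{\partial\Re y}\big(|U|^2-|V|^2\big)=-2\Re(\nu/y)\,\big(|U|^2+|V|^2\big).
\end{equation}
Integrating from $0$ for the first pair and from $\infty$ for the second, we find $|\mu_I|<1$ and $|\mu_K|<1$ for $y>0$, $\Re\nu>0$.

In all cases, then, the function
\[
G(\nu,y)=\ln\Big[F(\nu,y)\,\frac{\nu+t_y}{\nu-t_y}\Big]
\]
is holomorphic in $\Re\nu>0$ and real for $\nu>0$. Adding up the arguments of the factors in (\ref{ratios}) shows that $|\Im G|\le2\pi$. After a conformal map to the disc, a function with bounded imaginary part belongs to the Hardy space $H^2$. With $d\omega_\nu=\nu\,dx/[\pi(\nu^2+x^2)]$ on the real line, the formulas of Poisson and Parseval therefore give, for $\nu>0$,
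\begin{equation}\label{poisson}
G(\nu,y)=\int\ln|F(ix,y)|\,d\omega_\nu,\qquad
\int\big(\ln|F(ix,y)|-G(\nu,y)\big)^2d\omega_\nu\le4\pi^2 .
\end{equation}

In order to integrate over $y$ we check that
\begin{equation}\label{fubini}
\int_0^\infty dy\int_{-\infty}^\infty\frac{\big|\ln|F(ix,y)|\big|}{(1+x^2)^2}\,dx<\infty .
\end{equation}
For bounded $y$ the inner integral is $O(1+|\ln y|)$, by (\ref{poisson}) at a fixed $\nu>|\alpha|$. For large $y$ we have $t_y=0$, and we split the integral at $|x|=\nu_1=\sqrt{y/(2M)}$. The part $|x|\le\nu_1$ is $O(y^{-3/2})$ by (\ref{largey}). In the other part $dx/(1+x^2)^2\le2\pi\nu_1^{-3}d\omega_{\nu_1}$. Since $G(\nu_1,y)$ is bounded, (\ref{poisson}) shows that this part is $O(y^{-3/2})$ too.

Thus $\Phi(x)=\int_0^\infty\ln|F(ix,y)|\,dy$ converges absolutely for almost every $x$, and it is even. For $\nu>|\alpha|$ put
\begin{equation}\label{ftilde}
\tilde f(\nu)=\frac1{2\pi}\int_0^\infty G(\nu,y)\,dy=f(\nu)+\frac1\pi\int_0^{|\alpha|}\frac{\nu\,y_*(t)}{\nu^2-t^2}\,dt,
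\end{equation}
where we have used $\ln\frac{\nu+t_y}{\nu-t_y}=\int_0^{t_y}2\nu\,dt/(\nu^2-t^2)$. Here and below, $|\alpha|$ is to be read as $0$ for Dirichlet and bag conditions. From (\ref{poisson}), (\ref{fubini}) and Fubini's theorem we obtain
\begin{equation}\label{subtr}
\frac{\tilde f(\nu)}\nu-\frac{\tilde f(\nu')}{\nu'}=\frac1{\pi^2}\int_0^\infty\Phi(x)\Big[\frac1{\nu^2+x^2}-\frac1{\nu'^2+x^2}\Big]dx .
\end{equation}

\subsection{Positivity of the weight}

Let now $\nu=ix$ with $x>0$. The functions $k$ and $k_\eta$ are real for $y>0$, so their values at $ye^{i\pi}$ and $ye^{-i\pi}$ are complex conjugate. Eq.~(\ref{mono}) then gives
\begin{align}
\Im p&=-\tau\sinh(\pi x)\,k,&|k(ye^{i\pi})|^2&=|p|^2+k^2,\label{key1}\\
\Im p_\eta&=-\eta\cosh(\pi x)\,k_{-\eta},&|k_\eta(ye^{i\pi})|^2&=|p_\eta|^2-k_{-\eta}^2 .\label{key2}
\end{align}

Next we show that $k$ and $k_\eta$ have no zeros in $0<\arg y<\pi$. For scalars, take $y=re^{i\theta}$ and $j(r)=\Im(\overline{K_{ix}}\,yK_{ix}')$. Bessel's equation gives $r\,j'=r^2\sin2\theta\,|K_{ix}|^2$. If $\theta<\pi/2$, then $j$ increases to $j(\infty)=0$. If $\theta\ge\pi/2$, it is non-increasing and starts from $j(0^+)=-\pi\sinh(2x\theta)/(2\sinh\pi x)$. In both cases $j<0$, whereas $j$ would vanish at a zero of $K_{ix}$ or of $\alpha K_{ix}+yK_{ix}'$. For spinors, $\Re(ix/y)>0$ in the upper half-plane. Integrating (\ref{current}) along a horizontal line to $+\infty$ gives $|K_{ix+1/2}|>|K_{ix-1/2}|$, which excludes a zero of $k_\eta$.

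We may therefore apply Cauchy's theorem to $\ln(e^yk)$, and likewise to $\ln(e^yk_\eta)$, on the upper half of the annulus $\rho<|y|<R$. The finitely many zeros on the real segments produce integrable singularities. By (\ref{hankel}) the large arc contributes $i\pi\beta$ as $R\to\infty$, and $\beta$ is real because $k$ is. Near the origin
\[
k=y^\lambda\big[Ay^{ix}+\bar Ay^{-ix}+o(1)\big],\qquad A\ne0,\quad\lambda\in\{0,\pm\tfrac12\}.
\]
We let $\rho\to0$ through values for which $A\rho^{ix}>0$. On the small arc the bracket is then $2|A|\cosh x\theta+o(1)$, and along the imaginary axis its argument grows only logarithmically. This arc thus contributes $O(\rho|\ln\rho|)$. Taking real parts, we find
\begin{equation}\label{sumrule}
\lim\int_\rho^R\ln|k(y)\,k(ye^{i\pi})|\,dy=0 .
\end{equation}

Combining (\ref{key1}), (\ref{key2}) and (\ref{sumrule}), we get, for almost every $x$, $\Phi=-W$ for scalars and $\Phi=+W_{\bag}$ for spinors, with
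\begin{align}
W(x)&=\frac12\int_0^\infty\ln\Big(1+\frac{k^2}{|p|^2}\Big)dy>0,\label{W}\\
W_{\bag}(x)&=-\frac12\sum_{\eta=\pm1}\int_0^\infty\ln\Big(1-\frac{k_{-\eta}^2}{|p_\eta|^2}\Big)dy>0 .\label{Wbag}
\end{align}
By the first relations in (\ref{key1}) and (\ref{key2}), the two quotients are at most $1/\sinh^2\pi x$ and $1/\cosh^2\pi x$, respectively. For $y\ge M(1+x^2)$ they are $O(e^{-4y})$. Both weights are therefore
\begin{equation}\label{decay}
O\big((1+x^2)\ln\coth\pi x\big),
\end{equation}
which is integrable at $0$ and decays as $x^2e^{-2\pi x}$. The two terms in (\ref{subtr}) can now be separated, and we arrive at
\begin{equation}\label{disp}
f(\nu)=c\,\nu\mp\frac1{\pi^2}\int_0^\infty\frac{\nu\,W(x)}{\nu^2+x^2}\,dx-\frac1\pi\int_0^{|\alpha|}\frac{\nu\,y_*(t)}{\nu^2-t^2}\,dt .
\end{equation}
The lower sign and the weight $W_{\bag}$ apply to spinors. The value of the constant $c$ will not be needed. For $\alpha\ne0$ the relation extends to $\nu=|\alpha|$. To see this, use monotone convergence in the last integral and in the logarithm of each factor in (\ref{ratios}), together with (\ref{largey}) at large $y$.

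\subsection{The angular momentum sum}

It remains to compute $S(w)=\cL[\nu/(\nu^2-w^2)]$. For even $D$, expansion in $1/\nu$ gives $S(w)=\frac\pi2d(w)$ and $\cL[\nu]=0$.

For odd $D$ the sums may be extended to all positive half-integers (scalars) or integers (spinors), since $d$ vanishes at the added points. We write
\[
\frac{\nu\,d(\nu)}{\nu^2-w^2}=q(\nu)+\frac{w\,d(w)}{\nu^2-w^2},
\]
where $q$ is an even polynomial with $q(0)=d(w)/w$. The regularised sum of an even polynomial $q$ is $0$ over the half-integers and $-q(0)/2$ over the integers. Hence $\cL[\nu]=0$ again. The partial fraction series of the tangent and cotangent give $S=\frac\pi2d_a(w)\tan\pi w$ for scalars and $S=-\frac\pi2d_{\bag}(w)\cot\pi w$ for spinors.

Inserting (\ref{da}) and (\ref{db}), we find for both parities of $D$
\begin{equation}\label{Six}
S(ix)=-\sigma_D\frac{x\sinh\pi x\,|\Gamma(a+ix)|^2}{\Gamma(2a+1)},\qquad
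S_{\bag}(ix)=-\sigma_D\frac{d_s\cosh\pi x\,|\Gamma(b+ix)|^2}{2\,\Gamma(2b)} .
\end{equation}
For scalars and $0<u<a$ we have, in addition,
\begin{equation}\label{Su}
S(a-u)=B(u)\,T(u),\qquad B(u)=\frac{(a-u)\Gamma(u)\Gamma(2a-u)}{\Gamma(2a+1)},
\end{equation}
where $T(u)=\cos\pi u$ for odd $D$ and $T(u)=\sin\pi u$ for even $D$.

The operation $\cL$ can be taken under the integrals in (\ref{disp}). It involves only finitely many terms of the expansion in $1/\nu$. For large $\nu$ the remainder is bounded by $\nu^{-2}$ times a polynomial in $|w|$, and all moments of the weights exist by (\ref{decay}).

\section{The scalar field}

For Dirichlet conditions, and for Robin conditions with $\alpha=\pm a$, the results of the last section combine into
\begin{equation}\label{master}
\cE_D=\sigma_DJ(a)-C,
\end{equation}
where
\begin{align}
J(a)&=\frac1{\pi^2\Gamma(2a+1)}\int_0^\infty W(x)\,x\sinh\pi x\,|\Gamma(a+ix)|^2dx>0,\label{J}\\
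C&=\frac1\pi\int_0^ag(u)\,T(u)\,du,\qquad g(u)=y_*(a-u)B(u).\label{C}
\end{align}
The term $C$ is absent in the Dirichlet case. A subscript $\Dir$ or $\alpha$ will indicate the boundary condition where necessary.

\subsection{Scalar field with Dirichlet boundary conditions}

Here the weight does not depend on the dimension:
\begin{equation}\label{WD}
W_{\Dir}(x)=\frac12\int_0^\infty\ln\Big(1+\frac{K_{ix}(y)^2}{\pi^2|I_{ix}(y)|^2}\Big)dy,\qquad \cE_D^{\Dir}=\sigma_DJ_{\Dir}(a).
\end{equation}
This proves the alternation noticed in \cite{cek}, and shows that the pole is present in every even dimension.

Put $\gamma_a=\Gamma(a)^2/\Gamma(2a+1)$. The quotient
\begin{equation}\label{prod}
\frac{|\Gamma(a+ix)|^2}{\Gamma(a)^2}=\prod_{n\ge0}\Big(1+\frac{x^2}{(a+n)^2}\Big)^{-1}
\end{equation}
increases with $a$ and lies between $1-x^2\psi'(a)$ and $1$, with $\psi=\Gamma'/\Gamma$. Therefore $\sigma_D\cE^{\Dir}_D/\gamma_a$ increases strictly with $D$ to the finite limit $\kappa=\pi^{-2}\int_0^\infty W_{\Dir}\,x\sinh\pi x\,dx$. By Stirling's formula,
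\begin{equation}\label{asD}
\cE_D^{\Dir}=\sigma_D\,\frac{8\sqrt{2\pi}\,\kappa}{2^D\,D^{3/2}}\,\big[1+O(1/D)\big].
\end{equation}

Bender and Milton \cite{bm} define the force for real $D$ by continuing $\sum_ld_a(l+a)f_{\Dir}(l+a)$ in the dimension. This can be treated in the same way. For $\Re a<0$, Gauss' hypergeometric sum gives
\[
\sum_{l\ge0}\frac{d_a(l+a)}{l+a+w}=\frac{2w\,\Gamma(-2a)\Gamma(a+w)}{\Gamma(1-a+w)},
\]
and for $\Re a<-1$ the binomial series gives $\sum_l(l+a)d_a(l+a)=0$. The regularised sums are the meromorphic continuations in $a$ of these expressions. Averaging over $w=\pm ix$ reproduces the first formula in (\ref{Six}), with $1/\sin\pi a$ in place of $\sigma_D$. For every real $D>2$ other than an even integer, the force on the unit sphere is thus
\begin{equation}\label{realD}
-\frac{J_{\Dir}(D/2-1)}{\sin(\pi D/2)} .
\end{equation}
It has no zeros, and it tends to zero exponentially as $D\to\infty$ at any fixed distance from the even integers. This establishes the behaviour conjectured in \cite{bm}.

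\subsection{Robin boundary conditions: a bound on the weight}

To compare the two terms in (\ref{master}) we need an explicit form of (\ref{decay}), namely
\begin{equation}\label{Wbound}
W(x)\sinh\pi x\le(2x+2|\alpha|+3)\,e^{-\pi x}.
\end{equation}
The proof covers the Dirichlet case too.

Let $\nu=ix$ and $v(y)=\sinh\pi x\,|k/p|$. By (\ref{key1}), $0\le v\le1$. Using $\ln z\le z-1$ and then convexity in $v$, we get
\[
\frac{\sinh\pi x}2\ln\Big(1+\frac{v^2}{\sinh^2\pi x}\Big)\le\sqrt{\sinh^2\pi x+v^2}-\sinh\pi x\le v\,e^{-\pi x}.
\]
It is therefore enough to show that $(\ln v)'\le-1/2$ for $y\ge Y=2x+2|\alpha|+1$, since then $\int_0^\infty v\,dy\le Y+2$.

The series $|I_{ix}|^2=\sum_n(2n)!\,(y/2)^{2n}/(n!\,|\Gamma(n+1+ix)|)^2$ shows that $\Re m_I>0$. By (\ref{ric}), $y(\Re m_I)'\ge y^2-x^2-(\Re m_I)^2$. The right side exceeds $y$ wherever $\Re m_I=y-x-1\ge0$, so this line is never reached:
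\begin{equation}\label{barI}
\Re m_I>\max(0,\,y-x-1).
\end{equation}
For $y\ge x$, Bessel's equation shows that $K_{ix}$ is positive, and $m_K=y+\frac12-\frac{4x^2+1}{8y}+O(y^{-2})$ at infinity. By (\ref{ric}), $m_K'>1$ wherever $m_K=y+\frac12$, and $m_K'\le0$ wherever $m_K=y-x$. Hence $m_K$ could not re-enter the strip between these two lines after leaving it, and
\begin{equation}\label{barK}
y-x<m_K<y+\tfrac12\qquad(y\ge x).
\end{equation}

In the Dirichlet case $y(\ln v)'=-m_K-\Re m_I<-y/2$ for $y\ge Y$. In the Robin case Bessel's equation gives
\[
y(\ln v)'=-(y^2-x^2-\alpha^2)\Big[\frac1{m_K-\alpha}+\Re\frac1{m_I+\alpha}\Big].
\]
For $y\ge Y$ we have $y^2-x^2-\alpha^2\ge3y^2/4$, $0<m_K-\alpha\le3y/2$ and $\Re(m_I+\alpha)>0$. So $(\ln v)'\le-1/2$ again, and (\ref{Wbound}) follows. As $|\Gamma(a+ix)|\le\Gamma(a)$ and $3+4/\pi<4.3$, we conclude that
\begin{equation}\label{Jbound}
0<J(a)<(2|\alpha|+4.3)\,\gamma_a/\pi^4,\qquad\gamma_{a+1}<\gamma_a/4 .
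\end{equation}

\subsection{Robin boundary conditions: the contribution of real orders}

We now estimate $C$ for $\alpha=\pm a$. The recurrence relations can be written
\[
[m_I(\nu)-\nu][m_I(\nu+1)+\nu+1]=y^2=[m_K(\nu)-\nu][m_K(\nu-1)+\nu-1].
\]
Together with (\ref{turan}), and since $m_K$ is even in $\nu$, they give $m_I>\sqrt{(\nu+1)^2+y^2}-1$ and $m_K<\sqrt{(\nu-1)^2+y^2}+1$. We insert these bounds and (\ref{turan}) into (\ref{ystar}), with $t=a-u$, and obtain
\begin{equation}\label{env}
H_{\chi-2}(u)<g(u)<H_\chi(u),\qquad H_\chi(u)=\sqrt{u(2a+\chi-u)}\,B(u).
\end{equation}
Here $\chi=2$ for $\alpha=-a$ and $\chi=0$ for $\alpha=a$. In the latter case the lower bound is used only for $u<2a-2$. For the rest of this subsection $D\ge5$, and we set $g=0$ for $u\ge a$.

Two monotonicity properties are needed. First, $B(u+1)/B(u)<u/(2a-1-u)$, so that for either value of $\chi$
\begin{equation}\label{shift}
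\Big(\frac{g(u+1)}{g(u)}\Big)^2<\frac{u(u+1)}{(2a-2-u)(2a-1-u)}\le1\qquad(0<u<a-1).
\end{equation}
The integrals of $gT$ between consecutive zeros of $T$ thus alternate in sign and decrease in size. Second, $\sqrt u\,H_\chi$ and $\sqrt u\,H_{\chi-2}$ are decreasing. Their logarithmic derivatives are less than
\[
\psi(1+u)-\psi(2a-u)-\frac1{a-u}.
\]
This is clearly negative for $u\le a-\frac12$. For $a-\frac12<u<a$ it is less than $1/a-2<0$.

We also note that $\Gamma(2a-\frac12)\ge\Gamma(2a)/\sqrt{2a}$, whence
\begin{equation}\label{Hhalf}
H_0(\tfrac12)>H_{-2}(\tfrac12)\ge\frac{2a-1}{4a}\sqrt{\frac\pi2-\frac{5\pi}{8a}}>0.35\qquad(a\ge5/2).
\end{equation}

For even $D$, Eq.~(\ref{shift}) gives at once
\[
\pi C\ge\int_0^1[g(u)-g(u+1)]\sin\pi u\,du>0 .
\]
If $D\ge8$, it also gives $g(u+1)<g(u)/2$ for $u\le1$. Keeping only $u\le\frac12$, we get $C>0.35/(2\pi^2)>0.017$.

For odd $D$ we have
\[
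\pi C\ge\int_0^{1/2}g\cos\pi u\,du-\int_{1/2}^{3/2}g\,|\cos\pi u|\,du .
\]
In the first integral $g\ge H_{\chi-2}(\frac12)/\sqrt{2u}$, and in the second $g\le H_\chi(\frac12)/\sqrt{2u}$. The Fresnel integral $\int_0^z\cos(\pi r^2/2)\,dr$ equals $0.7798\ldots$ at $z=1$ and $0.3210\ldots$ at $z=\sqrt3$ \cite{as}. Therefore
\begin{equation}\label{fres}
\pi C>0.779\,H_{\chi-2}(\tfrac12)-0.459\,H_\chi(\tfrac12).
\end{equation}
If $2a+\chi\ge5$, then $H_\chi(\frac12)\le\sqrt{9/5}\,H_{\chi-2}(\frac12)$ and $\pi C>0.16\,H_{\chi-2}(\frac12)$. For $D\ge7$ this gives $C>0.017$, by (\ref{Hhalf}).

The one case left is $a=3/2$, $\chi=0$. The function $\ln(\sqrt u\,\Gamma(u))$ is convex, so $\sqrt{u(3-u)}\,\Gamma(u)\Gamma(3-u)$ decreases on $(0,\frac32)$. It follows that $H_0(u)\le(\frac32-u)H_0(\frac12)$ on $(\frac12,\frac32)$, and $0.459$ may be replaced by $1/\pi$ in (\ref{fres}). Since $H_0(\frac12)=\sqrt5\,H_{-2}(\frac12)$ and $\sqrt5/\pi<0.712$, $C$ is positive here too.

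Altogether, for both signs of $\alpha$,
\begin{equation}\label{Cbound}
C>0\quad(D\ge5),\qquad C>0.017\quad(D\ge7).
\end{equation}

For large $a$, Eq.~(\ref{env}) gives $g(u)=\frac12\sqrt u\,\Gamma(u)(2a)^{1/2-u}[1+O(1/a)]$, uniformly for $0<u\le2$. By (\ref{shift}), everything beyond the first positive zero of $T$ contributes $O(1)$ to $C$. Watson's lemma, with large parameter $\ln2a$, applies to the remaining part and yields
\begin{equation}\label{Cas}
C=\big[1+O(1/\ln D)\big]\times\begin{cases}\frac12\sqrt{D/(\pi\ln D)},&D\text{ odd},\\[3pt]\frac14\sqrt{\pi D/(\ln D)^3},&D\text{ even}.\end{cases}
\end{equation}

\subsection{Scalar field with Neumann boundary conditions}

Now $\alpha=-a$. For $D=5,6$ we have $\sigma_D=-1$, and both terms in (\ref{master}) are negative. For $D\ge7$, Eq.~(\ref{Jbound}) with $\gamma_{5/2}=3\pi/640$ and $\gamma_3=1/180$ gives $J<0.002<C$.

For $D=4$ one has $B(u)=\pi(1-u)^2/(2\sin\pi u)$, and (\ref{env}) gives
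\[
C>\frac12\int_0^1t^2\sqrt{1-t^2}\,dt=\frac\pi{32}>\frac{6.3}{2\pi^4}>J .
\]

For $D=3$ one has, for either sign of $\alpha$,
\begin{equation}\label{C3}
C=\int_0^{1/2}y_*(\tfrac12-u)\,(\tfrac12-u)\cot\pi u\,du .
\end{equation}
On this interval the product formulas for the sine and cosine show that $\pi u\cot\pi u\ge1-4u^2$. In the Neumann case $y_*>\sqrt{u(1-u)}\ge\sqrt u/(1+2u)$, so that
\[
C>\frac1{2\pi}\int_0^{1/2}\frac{(1-2u)^2}{\sqrt u}\,du=\frac{4\sqrt2}{15\pi}>0.12 .
\]
On the other hand $|\Gamma(\frac12+ix)|^2\le2\pi e^{-\pi x}$, and (\ref{Wbound}) gives
\[
J\le\frac2\pi\int_0^\infty x(2x+4)e^{-2\pi x}dx=\frac1{\pi^4}+\frac2{\pi^3}<0.08 .
\]

Hence $\cE_D^{\Neu}<0$ for all $D\ge3$. For large $D$ it equals minus the expression (\ref{Cas}), since $J$ is exponentially small. The signs agree with those listed for $D\le6$ in \cite{cek} and with the residue for $D=8$ in \cite{teo13}.

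\section{Spinor field with bag boundary conditions}

There is no contribution of real orders in this case, and the weight (\ref{Wbag}) is independent of $D$. The fermionic sign in (\ref{L}) is compensated by the opposite sign in (\ref{disp}). With (\ref{Six}) we obtain
\begin{equation}\label{Ebag}
\cE_D^{\bag}=\frac{\sigma_D\,d_s}{2\pi^2\,\Gamma(2b)}\int_0^\infty W_{\bag}(x)\cosh\pi x\,|\Gamma(b+ix)|^2dx .
\end{equation}
The sign is therefore $\sigma_D$, as for the Dirichlet scalar. By (\ref{prod}), the quantity $\sigma_D\cE_D^{\bag}\,\Gamma(2b)/[d_s\Gamma(b)^2]$ increases strictly with $D$ to $\kappa_{\bag}=(2\pi^2)^{-1}\int_0^\infty W_{\bag}\cosh\pi x\,dx$, and
\begin{equation}
\cE_D^{\bag}=\sigma_D\,\frac{4\sqrt{2\pi}\,\kappa_{\bag}\,d_s}{2^D\sqrt D}\,\big[1+O(1/D)\big].
\end{equation}

The two monotonicity statements interleave finite energies and residues, which are computed in quite different ways in \cite{cek}. Table~1 shows that the published numbers satisfy them.

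\begin{table}[ht]
\begin{center}
\begin{tabular}{|r||c|c|}\hline
$D$&$10^3\,\sigma_D\cE_D^{\Dir}/\gamma_a$&$10^3\,\sigma_D\cE_D^{\bag}\,\Gamma(2b)/[d_s\Gamma(b)^2]$\\ \hline\hline
3&0.9&5.10\\ \hline
4&1.7&5.68\\ \hline
5&2.2&6.02\\ \hline
6&2.5&6.25\\ \hline
7&2.8&6.41\\ \hline
8&3.0&\\ \hline
9&3.1&\\ \hline
\end{tabular}
\caption{\small{\bf Dirichlet scalar and bag spinor.} Entries of Tables 1 and 3 of \cite{cek}, rescaled as indicated. Both columns must be positive and increasing. These numbers are not used in any proof.}
\end{center}
\end{table}

\section{Electromagnetic field with perfectly conducting boundary conditions}

We use the modes found by Teo \cite{teo10}, all of which have $\nu=a+l$ with $l\ge1$. The TM modes obey the Robin condition with $\alpha=a$ and have degeneracy $d_a$. The TE modes obey the Dirichlet condition and have degeneracy
\[
h=\frac{l(l+D-2)(2l+D-2)\,(l+D-4)!}{(D-3)!\,(l+1)!}.
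\]
In \cite{cek} the TE modes were counted with $d_a$, which equals $h$ only for $D=3$. Our electromagnetic energy for $D>3$ is thus that of \cite{teo10}.

Since $aI_a+yI_a'=yI_{a-1}$ and $aK_a+yK_a'=-yK_{a-1}$, the energy of the missing TM wave $l=0$ is
\begin{equation}\label{missing}
f_{\alpha=a}(a)=f_{\Dir}(a-1).
\end{equation}
For $D\ge5$, Eq.~(\ref{da}) gives
\[
h(\nu)=\frac{\nu^2-a^2}{2a-1}\,d_{a-1}(\nu)=2a\,d_a(\nu)-d_{a-1}(\nu),
\]
so that $h(a)=0$ and $h(a-1)=-1$. For odd $D$ the TE energy is accordingly $2a\,\cE_D^{\Dir}-\cE_{D-2}^{\Dir}+f_{\Dir}(a-1)$. By (\ref{missing}), its last term exactly restores the missing TM wave. For even $D$ single partial waves do not affect the residue. As $\sigma_{D-2}=-\sigma_D$, we find for all $D\ge5$
\begin{equation}\label{EEM}
\cE_D^{\EM}=\sigma_D\big[J_{\alpha=a}(a)+2aJ_{\Dir}(a)+J_{\Dir}(a-1)\big]-C_{\alpha=a}.
\end{equation}

For $D=5,6$ both terms are negative. By (\ref{Jbound}), the bracket is less than
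\[
\big[(10.6\,a+4.3)\gamma_a+4.3\,\gamma_{a-1}\big]/\pi^4 .
\]
With $\gamma_{3/2}=\pi/24$ and $\gamma_2=1/24$, this is below $0.011$ for $D=7$ and below $0.004$ for $D=8$, and it decreases under $D\to D+2$. Comparison with (\ref{Cbound}) shows that $\cE_D^{\EM}<0$ for all $D\ge5$. For large $D$ it equals minus the expression (\ref{Cas}), as in the Neumann case.

For $D=4$ we quote the heat kernel coefficient $\hat c_5=1631\sqrt\pi/32768$ from \cite{teo13}. The residue of $\zeta^{int}+\zeta^{ext}$ at $s=-1/2$ is $-\hat c_5/(2\sqrt\pi)$, so that $\cE_4^{\EM}=-1631\pi/131072<0$.

For $D=3$ the waves $l=0$ have to be removed from both scalar sums, and they no longer cancel. From $F_{\Dir}(\pm\frac12,y)=1\mp e^{-2y}$ we get $f_{\Dir}(\frac12)=-\pi/24$ and $f_{\Dir}(-\frac12)=\pi/48$ (compare \cite{milton97}). Hence
\begin{equation}
\cE_3^{\EM}=\frac\pi{48}+J_{\Dir}(\tfrac12)+J_{\alpha=1/2}(\tfrac12)-C_{\alpha=1/2}.
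\end{equation}
For $0<t<\frac12$ we have $m_K=t+yK_{1-t}/K_t>t+y$, so $y_*(\frac12-u)<u$. Eq.~(\ref{C3}) and $\pi u\cot\pi u<1$ then give $C_{\alpha=1/2}<1/(8\pi)$. Thus
\[
\cE_3^{\EM}>\frac\pi{48}-\frac1{8\pi}>0,
\]
which recovers the sign found numerically by Boyer \cite{boyer} and completes the proof of (\ref{main}).

\section{Discussion and conclusions}

The formulas of \cite{cek} allow the Casimir energy of a shell to be computed in any given dimension. The representations (\ref{master}), (\ref{Ebag}) and (\ref{EEM}) control it in all dimensions at once, and they supply the rule for the sign which was asked for there.

The rule has two ingredients. Imaginary angular momenta always contribute with a positive weight. The sign $\sigma_D$ of their contribution comes only from continuing the degeneracy polynomial to the imaginary axis, and its size falls exponentially with $D$. For Dirichlet and bag conditions this is the whole energy.

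For Neumann and TM modes the mode function also vanishes at real orders $0<\nu<a$, a range which extends up to the angular momentum $l=0$. The corresponding term is attractive and grows without bound. It outweighs the first one whenever the two compete. Boyer's repulsion is an exception because, in three dimensions alone, the absent waves $l=0$ leave behind the positive amount $\pi/48$.

Our statements concern the total energy of the shell in zeta regularisation. We have not considered the interior and the exterior separately, nor the finite parts in even dimensions, which depend on the renormalisation scale. The power divergences that a cutoff would produce are a separate physical question \cite{teo10,kolo}. The signs for the global spectral conditions of \cite{cek}, and for the infinitely permeable shell of \cite{teo10}, are not settled here.

\begin{thebibliography}{99}
\bibitem{boyer} T.H. Boyer, Phys. Rev. {\bf174} (1968) 1764.
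\bibitem{milton83} K.A. Milton, Ann. Phys. (N.Y.) {\bf150} (1983) 432.
\bibitem{bm} C.M. Bender and K.A. Milton, Phys. Rev. D {\bf50} (1994) 6547, hep-th/9406048.
\bibitem{milton97} K.A. Milton, Phys. Rev. D {\bf55} (1997) 4940, hep-th/9611078.
\bibitem{cek} G. Cognola, E. Elizalde and K. Kirsten, {\it Casimir energies for spherically symmetric cavities}, hep-th/9906228.
\bibitem{teo10} L.P. Teo, {\it Casimir effect of electromagnetic field in $D$-dimensional spherically symmetric cavities}, arXiv:1003.5986.
\bibitem{teo13} L.P. Teo, {\it Finite temperature Casimir effect on spherical shells in $(D+1)$-dimensional spacetime and its high temperature limit}, arXiv:1305.2240.
\bibitem{bek} M. Bordag, E. Elizalde and K. Kirsten, J. Math. Phys. {\bf37} (1996) 895, hep-th/9503023.
\bibitem{bkd} M. Bordag, K. Kirsten and J.S. Dowker, Commun. Math. Phys. {\bf182} (1996) 371.
\bibitem{kirsten} K. Kirsten, {\it Spectral functions in mathematics and physics}, hep-th/0007251.
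\bibitem{schaden} M. Schaden, {\it Comments on the sign and other aspects of semiclassical Casimir energies}, hep-th/0509124; {\it Semiclassical estimates of electromagnetic Casimir self-energies of spherical and cylindrical metallic shells}, arXiv:1006.3262.
\bibitem{dt} P. Dorey and R. Tateo, Nucl. Phys. B {\bf563} (1999) 573.
\bibitem{gk} S. Giombi and I.R. Klebanov, {\it Interpolating between $a$ and $F$}, arXiv:1409.1937.
\bibitem{as} M. Abramowitz and I.A. Stegun, {\it Handbook of Mathematical Functions} (Dover, New York, 1970), Chaps. 7 and 9.
\bibitem{olver} F.W.J. Olver, {\it Asymptotics and Special Functions} (Academic Press, New York, 1974).
\bibitem{baricz} \'A. Baricz, {\it Bounds for Tur\'anians of modified Bessel functions}, Expo. Math. {\bf33} (2015) 223, and references therein.
\bibitem{kolo} E.B. Kolomeisky, H. Zaidi, L. Langsjoen and J.P. Straley, {\it Weyl problem and Casimir effects in spherical shell geometry}, arXiv:1110.0421.
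\end{thebibliography}
\end{document}
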